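\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\IRKA}{\textsf{\small IRKA}}
\newcommand{\SSS}{\textsf{\small SSS}}
\newcommand{\Htwo}{\mathcal{H}_2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}[section]

\title{Sharp Regions of Convergence for the\\ Iterative Rational Krylov Algorithm without Symmetry}
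\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Iterative Rational Krylov Algorithm (\IRKA) is known to converge locally for state-space symmetric systems. We determine the size of its region of convergence for arbitrary stable systems, with any number of inputs and outputs. Consider a local $\Htwo$ minimizer among complex models of order $r$. Let $2(1-\rho)$ be the least eigenvalue of the Hessian there, and let $R$ be the distance to the nearest model of lower order or smaller error. Then \IRKA\ converges to the minimizer from every start within distance $c\sqrt{1-\rho}\,R$. The constant $c$ is absolute, and the radius is optimal up to its value. Degenerate minimizers are never attractive, but any fixed step size below one restores local convergence. We also give an explicit fixed step size for which the iteration converges monotonically from every start that is better than the best model of order $r-1$.
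\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{fom}
\dot x(t)=Ax(t)+Bu(t),\qquad y(t)=Cx(t)
\end{equation}
be a linear system with $m$ inputs, $p$ outputs and $n$ states. The matrices may be real or complex. We assume that the system is stable, meaning that the eigenvalues of $A$ have negative real parts, and we identify it with its transfer function $H(s)=C(sI-A)^{-1}B$. The \emph{order} of a system is the size of a minimal realization. Given $r$ smaller than the order of $H$, optimal $\Htwo$ model reduction asks for a stable model $G(s)=C_r(sI-A_r)^{-1}B_r$ of order $r$ that minimizes
\begin{equation}\label{cost}
\J(G)=\|H-G\|^2,\qquad\text{where}\quad
\ip{F}{G}=\frac1{2\pi}\int_{-\infty}^{\infty}\tr\big(G(i\omega)^*F(i\omega)\big)\,d\omega .
\end{equation}

A minimizer interpolates $H$, in the bitangential Hermite sense, at the mirror images $-\bar\lambda_j$ of its own poles \cite{ML,GAB,VGA}. \IRKA\ \cite{GAB} looks for such a model by interpolating repeatedly at the mirror images of the current poles. We use the form of this step that allows multiple poles \cite{VGA,MBDG}. Given $G$, solve
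\begin{equation}\label{sylv}
AV+VA_r^*+BB_r^*=0,\qquad A^*W+WA_r+C^*C_r=0,
\end{equation}
and, if $W^*V$ is invertible, project:
\begin{equation}\label{step}
\Phi(G)(s)=CV\,(sW^*V-W^*AV)^{-1}W^*B .
\end{equation}
For real single-input-single-output (SISO) data this is the familiar update $s_j\leftarrow-\lambda_j(A_r)$ of the interpolation points. Following \cite{MBDG}, we also allow a step size $\theta\in(0,1]$: the model $\Phi_\theta(G)$ is obtained by applying the same step to $(1-\theta)G+\theta H$ in place of $H$. This requires no further large linear solves.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textbf{Algorithm} \IRKA\ \emph{with fixed step size $\theta$} \cite{GAB,MBDG}
\begin{enumerate}
\item Choose a stable model $G_0$ of order $r$.
\item For $k=0,1,2,\dots$, set $G_{k+1}=\Phi_\theta(G_k)$.
\end{enumerate}
The original method is the case $\theta=1$, for which $\Phi_1=\Phi$.
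\end{minipage}}
\end{center}

A real SISO system is \emph{state-space symmetric} (\SSS) if $A=A^T$ and $C=B^T$. The basic convergence result concerns this class.

\begin{thm}[Flagg, Beattie and Gugercin \cite{FBG}]\label{thm:FBG}
If $H$ is a minimal \SSS\ system, then every fixed point of the real \IRKA\ iteration that is a local minimizer is locally attractive.
\end{thm}

The proof in \cite{FBG} treats minimizers with a positive definite Hessian and gives no estimate of the region of convergence. It rests on the relation between Jacobian and Hessian found by Krajewski \emph{et al.} \cite{KLRV}. Without symmetry, a minimizer among real models can repel \cite{GAB}, and apparent cycles have been observed \cite{BDG}. Mlinari\'c \emph{et al.} \cite{MBDG} showed that \IRKA\ is a Riemannian gradient method with unit step, and they enforce descent by a line search. A relaxed iteration appears earlier in \cite{KV}. Recent accounts \cite{DAKV} still name \SSS\ systems as the only class with a convergence proof.

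We remove the symmetry assumption by working with complex reduced models, which form a complex manifold. Principal curvatures of such a manifold come in opposite pairs \cite{AF}. Bakhurin \emph{et al.} \cite{BHATY} found a related effect for their mixed Newton method for holomorphic least squares problems: nondegenerate minima attract and saddles repel. The same linearization argument applies to \IRKA, and we regard that qualitative statement as our starting point. It does not say how close the start must be, and it says nothing about degenerate minimizers.

In this paper we answer both questions. The bounds hold for every system, and their constants do not depend on $n$, $r$, $m$, $p$, the location of the poles, or the size of the optimal error. Section~\ref{sec:real} treats real systems, including those of Theorem~\ref{thm:FBG}. Section~\ref{sec:sharp} shows that the bounds are sharp and that unrestricted global convergence is false.

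\section{Complex Reduced-Order Models}

Let $\M$ be the set of stable complex models of order exactly $r$. Unless stated otherwise, minimizers and stationary points are those of $\J$ on $\M$.

\begin{prop}[\cite{ABG}, {\cite[Theorem 4.1]{MBDG}}]
$\M$ is an embedded complex submanifold of $\Htwo$ of dimension $r(m+p)$. With $Q=(sI-A_r)^{-1}$, its tangent space $\T_G$ at $G$ consists of the functions
\begin{equation}\label{tangent}
X=\dot C\,QB_r+C_rQ\,\dot A\,QB_r+C_rQ\,\dot B ,
\end{equation}
where $\dot A,\dot B,\dot C$ are arbitrary matrices of the appropriate sizes.
\end{prop}

Let $P_G$ be the orthogonal projector onto $\T_G$ and put $\xi_G=P_G(H-G)$. The gradient of $\J$ is $-2\xi_G$. The next lemma is the geometric description of \IRKA\ from \cite{MBDG}; we include a proof that covers multiple poles.

\begin{lemma}\label{lem:proj}
Let $G,G'\in\M$. If $\Phi(G)=G'$, then $P_GG'=P_GH$. Conversely, suppose that $P_GG'=P_GH$ and that the solutions $V',W'$ of \eqref{sylv}, with a minimal realization of $G'$ in place of $(A,B,C)$, are invertible. Then $\Phi(G)=G'$. In particular, the fixed points of $\Phi_\theta$ are the stationary points of $\J$, and $\Phi$ is antiholomorphic near each of them.
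\end{lemma}

\begin{proof}
We have $V=\int_0^\infty e^{At}BB_r^*e^{A_r^*t}dt$ and $W^*=\int_0^\infty e^{A_r^*t}C_r^*Ce^{At}dt$. For $X$ as in \eqref{tangent}, Parseval's identity gives
\[
\ip HX=\tr\big(\dot C^*\,CV+\dot A^*\,W^*V+\dot B^*\,W^*B\big).
\]
Also $W^*AV=-(W^*V)A_r^*-(W^*B)B_r^*$. So $P_GH$ and the four matrices in \eqref{step} determine each other.

For the realization $((W^*V)^{-1}W^*AV,\,(W^*V)^{-1}W^*B,\,CV)$ of $\Phi(G)$, the solutions of \eqref{sylv} are $I$ and $V^*W$. It therefore has the same four matrices as $H$, which proves the first claim. In the converse we may compute \eqref{step} from $G'$, and the result is a change of state coordinates in $G'$. For $G'=G$, the matrices $V',W'$ are the Gramians of $G$ and are invertible. Finally, $V$ and $W^*$ depend antiholomorphically on $(A_r,B_r,C_r)$.
\end{proof}

\begin{dfn}
For $F\in\Htwo$, let $\delta(F)$ be the distance from $F$ to the stable models of order less than $r$. Let $d_j$ be the distance from $H$ to the stable models of order at most $j$.
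\end{dfn}

It is classical that these distances are attained and that $d_r<d_{r-1}$. In particular $\delta>0$ on $\M$.

\begin{dfn}\label{dfn:R}
At a stationary point $H_r$, write the least eigenvalue of the Hessian of $\J$ as $2(1-\rho)$. If $H_r$ is a local minimizer, let $R>0$ be the distance from $H_r$ to the set of stable models that have order less than $r$, or have order $r$ and a smaller error than $H_r$.
\end{dfn}

A local minimizer has $\rho\le1$, and it is nondegenerate if $\rho<1$. A global minimizer has $R=\delta(H_r)\ge d_{r-1}-d_r$. A fixed point is \emph{Lyapunov stable} if orbits that start sufficiently close to it stay in any prescribed neighborhood. It is \emph{attractive} if, in addition, all nearby orbits converge to it.

We shall use the unitary map $F(s)\mapsto\frac{\sqrt2}{1-z}F\big(\frac{1+z}{1-z}\big)$ from $\Htwo$ onto the Hardy space $H^2$ of the unit disk. It carries the stable models of order $j$ onto the functions $C(I-zA)^{-1}B$ of order $j$ for which $A$ has spectral radius less than one.

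\section{The Main Results}

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $H$ be any stable system, let $H_r$ be a local minimizer, and run \IRKA\ with $\theta=1$.
\begin{enumerate}[(a)]
\item Suppose that $\rho<1$. If $G_0\in\M$ and
\[
\|G_0-H_r\|\le c\,\sqrt{1-\rho}\;R ,
\]
then all iterates are defined, stable and of order $r$, and
\[
\|G_k-H_r\|\le 2\,e^{-(1-\rho)k/16}\,\|G_0-H_r\|\qquad(k\ge0).
\]
\item Suppose that $\rho=1$. Then $H_r$ is not attractive. It is Lyapunov stable if and only if the nearby stationary points form a manifold whose dimension equals the nullity of the Hessian. In that case almost every nearby orbit tends to a cycle of period exactly two.
\end{enumerate}
\end{thm}

A fixed step size below one removes the need for nondegeneracy, and with it the need to start near a minimizer.

\begin{thm}\label{thm:damped}
There is an absolute constant $K$ such that the following holds for every stable system $H$.
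\begin{enumerate}[(a)]
\item Let $0<\theta<1$. A fixed point $H_r$ of $\Phi_\theta$ is Lyapunov stable if and only if it is a local minimizer. In that case every nearby orbit converges to a local minimizer with the same error as $H_r$.
\item Let $G_0\in\M$ have error $e_0=\|H-G_0\|<d_{r-1}$, and let
\begin{equation}\label{theta}
0<\theta\le\frac1{(1+K\kappa)^2},\qquad \kappa=\frac{\sqrt{e_0^2-d_r^2}}{d_{r-1}-e_0}.
\end{equation}
Then all iterates are defined, stable and of order $r$, their errors decrease monotonically, and they converge to a stationary point in $\M$.
\end{enumerate}
\end{thm}

For example, $\theta=1/2$ works for every system and every start with $e_0^2\le d_r^2+c'(d_{r-1}-d_r)^2$, where $c'>0$ is absolute.

The proofs rely on four lemmas. The first bounds the curvature of $\M$ in terms of $\delta$ alone. Its proof uses the isometry argument that is standard in Pick interpolation \cite{Sar,AM}. In the disk variable, attach to a minimal realization $G=C(I-zA)^{-1}B$ the $r$-dimensional spaces of columns and rows
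\[
\Y(G)=\{C(I-zA)^{-1}x:x\in\C^r\},\qquad \U(G)=\{x^T(I-zA)^{-1}B:x\in\C^r\}.
\]

\begin{lemma}\label{lem:curv}
Let $G,G'\in\M$. The sine of the largest principal angle between $\Y(G)$ and $\Y(G')$ is at most $\|G'-G\|/\delta(G)$, and the same holds for $\U(G)$ and $\U(G')$. Moreover,
\begin{equation}\label{curv}
\|(I-P_G)(G'-G)\|\le\|G'-G\|^2/\delta(G).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Y=\Y(G)$ and $\Y'=\Y(G')$. Both are invariant under the backward shift $Sf=(f-f(0))/z$. By the Beurling--Lax theorem, $\Y'^{\perp}=\Theta'H^2$ for a square inner function $\Theta'$. Let $P_+$ denote the projector onto $H^2$. The operator $f\mapsto P_+(\Theta'^*f)$ commutes with $S$, and $\|P_+(\Theta'^*f)\|=\dist(f,\Y')$. Its norm $\gamma$ on $\Y$ is the sine in question, and we may assume $\gamma>0$.

Let $X$ be the restriction of this operator to $\Y$, divided by $\gamma$, and put $D=(I-X^*X)^{1/2}$. Since $\|X\|=1$, the rank of $D$ is at most $r-1$. From $XS=SX$ and $\|f\|^2=\|Sf\|^2+|f(0)|^2$ we get
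\[
\|Df\|^2+|(Xf)(0)|^2=\|DSf\|^2+|f(0)|^2\qquad(f\in\Y).
\]
Hence there is a contraction $\left[\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right]$ on $\operatorname{Ran}D\oplus\C^p$ that sends $(Df,(Xf)(0))$ to $(DSf,f(0))$. Regard it as a discrete-time system. With initial state $Df$ and input $Xf$, its states are $DS^kf$ and its output is $f$. Contractivity shows that the free response lies in $H^2$ and that the response from the zero state has norm at most $\|Xf\|$. Thus
\[
\|f-c(I-za)^{-1}Df\|\le\|Xf\|=\dist(f,\Y')/\gamma .
\]
Apply this to each column of $G$. Since the columns of $G'$ lie in $\Y'$, we obtain a stable model of order less than $r$ within $\|G'-G\|/\gamma$ of $G$. So $\gamma\le\|G'-G\|/\delta(G)$. Transposition gives the claim for rows.

For \eqref{curv}, write $\U(G)^\perp=H^2\Theta$ with $\Theta$ square and inner. Decompose $G'=G_1+F\Theta$, where the rows of $G_1$ lie in $\U(G)$ and $F=P_+(G'\Theta^*)$. Then $G_1\in\T_G$, and $\|F\|\le\|G'-G\|$ because the rows of $G$ lie in $\U(G)$. The columns of $F$ are combinations of backward shifts of columns of $G'$, so they lie in $\Y'$. Projecting them onto $\Y$ gives $F_1=C(I-zA)^{-1}Y$ with $\|F-F_1\|\le\gamma\|F\|$.

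The rows of $S\Theta$ are orthogonal to $H^2\Theta$, so $\Theta=D_0+zC_0(I-zA)^{-1}B$ for some matrices $C_0,D_0$. It follows that $F_1\Theta$ is the tangent vector with $\dot A=YC_0$, $\dot B=YD_0$ and $\dot C=0$. Since also $G\in\T_G$, we conclude that $\dist(G'-G,\T_G)\le\|F-F_1\|\le\gamma\|G'-G\|$.
\end{proof}

The second lemma provides a chart of definite size, in which the \IRKA\ step is explicit.

\begin{lemma}\label{lem:chart}
\begin{enumerate}[(a)]
\item If $F\in\Htwo$ and $t<\delta(F)$, then $\{G\in\M:\|G-F\|\le t\}$ is compact.
\item Let $G\in\M$ and $\delta=\delta(G)$. There is a holomorphic map $N_G:\{x\in\T_G:\|x\|<\delta/2\}\to\T_G^\perp$ such that
\[
G+x+N_G(x)\in\M,\qquad \|N_G(x)\|\le2\|x\|^2/\delta .
\]
Every $G'\in\M$ with $\|G'-G\|<\delta/2$ is of this form.
\item If $\theta\|\xi_G\|<\delta/2$, then $\Phi_\theta(G)$ is defined and equals $G+\theta\xi_G+N_G(\theta\xi_G)$.
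\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a sequence in the set. In the disk variable, choose realizations with $A^*A+C^*C=I$, so that $\|B\|_F=\|G\|$ is bounded. A subsequence of these realizations converges. By Fatou's lemma, the transfer function of the limit lies in $H^2$ and is within $t$ of $F$. Its order is therefore not less than $r$. So the limit realization is minimal, hence stable, and the subsequence converges in $\M$.

(b) Write $G'-G=x+\eta$ with $x\in\T_G$ and $\eta\perp\T_G$. Let $\mathcal O$ be the open set of $G'\in\M$ with $\|x\|<\delta/2$ and $\|\eta\|<\delta/2$. On $\mathcal O$, \eqref{curv} gives $\|\eta\|\le\|x\|^2/\delta+\|\eta\|/2$, that is, $\|\eta\|\le2\|x\|^2/\delta$. Together with (a), this shows that $G'\mapsto x$ is a proper holomorphic map from $\mathcal O$ to the ball of radius $\delta/2$.

Its fibers are compact analytic sets whose points are separated by holomorphic functions, so they are finite. The number of preimages, counted with multiplicity, is therefore constant on the ball. The only preimage of $0$ is $G$, where the derivative is the identity. Hence the map is biholomorphic, and its inverse defines $N_G$.

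(c) The model $G'=G+\theta\xi_G+N_G(\theta\xi_G)$ satisfies $P_GG'=P_G((1-\theta)G+\theta H)$ and $\|G'-G\|<\delta$. The matrices $V'$ and $W'$ of Lemma~\ref{lem:proj} are cross Gramians of bases of $\U(G),\U(G')$ and of $\Y(G),\Y(G')$. They are invertible, since by Lemma~\ref{lem:curv} no principal angle is a right angle. Now apply Lemma~\ref{lem:proj}.
\end{proof}

Define the holomorphic function $\psi(x)=\ip{N_G(x)}{H-G}$, and let $\psi=\psi_2+\psi_3+\cdots$ be its expansion into homogeneous polynomials. Then
\begin{equation}\label{expand}
\J(G+x+N_G(x))=\J(G)-2\re\big(\ip x{\xi_G}+\psi(x)\big)+\|x\|^2+\|N_G(x)\|^2 .
\end{equation}
Define $L=L_G:\T_G\to\T_G$ by $\ip v{Lx}=\psi''(0)[x,v]$, so that $2\psi_2(x)=\ip x{Lx}$. This is the shape operator of $\M$ for the normal part of $H-G$, and it depends continuously on $G$. It is antilinear, and it is self-adjoint for the real inner product $\re\ip\cdot\cdot$. If $Lx=\mu x$ with $\mu$ real, then $L(ix)=-\mu\,ix$, so the largest eigenvalue of $L$ is $\|L\|$. At a stationary point the Hessian is $2(I-L)$ by \eqref{expand}, and hence $\rho=\|L\|$.

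Let $H_r$ be stationary and write $G(x)=H_r+x+N(x)$ with $N=N_{H_r}$. The tangent vectors at $G(x)$ are $v+N'(x)v$ with $v\in\T_{H_r}$. If $\Phi_\theta(G(x))=G(y)$, then Lemma~\ref{lem:proj} gives
\begin{equation}\label{implicit}
\ip vy=(1-\theta)\ip vx+\theta\,\psi'(x)v+\ip{N'(x)v}{(1-\theta)N(x)-N(y)}\qquad(v\in\T_{H_r}).
\end{equation}
In particular, the derivative of $\Phi_\theta$ at $H_r$ is $(1-\theta)I+\theta L$.

The obvious bound on $\psi$ is proportional to $\|H-G\|$, which may be far larger than $\delta(G)$. The third lemma removes this factor: near-optimality bounds $\re\psi$ from above, and for a holomorphic function that is enough. Implied constants are absolute unless we say otherwise.

\begin{lemma}\label{lem:bounds}
Let $G\in\M$ have $\delta(G)\ge1$. Suppose that $\J(G')\ge\J(G)-\kappa^2$ for all $G'\in\M$ with $\|G'-G\|<1$, where $\kappa\ge0$. Then
\[
|\psi_j(x)|\le(1+\kappa^2)(2\|x\|)^j,\qquad \|\xi_G\|=O(\kappa+\kappa^2),\qquad \|L_G\|\le1+O(\kappa+\kappa^2).
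\]
\end{lemma}

\begin{proof}
Put $\chi(x)=\ip x{\xi_G}+\psi(x)$. For $\|x\|<1/2$ we have $\|x+N_G(x)\|<1$, so \eqref{expand} gives
\begin{equation}\label{onesided}
2\re\chi(x)\le\kappa^2+\|x\|^2+4\|x\|^4\le 1+\kappa^2 .
\end{equation}
Carath\'eodory's inequality says that if $u$ is holomorphic in the unit disk, $u(0)=0$ and $2\re u\le M$, then every Taylor coefficient of $u$ has modulus at most $M$. Applied on complex lines through $0$, it gives the bound on $\psi_j$ and also $\|\xi_G\|\le2(1+\kappa^2)$. This proves the lemma for $\kappa\ge1/16$.

Let $0<\kappa<1/16$. The same inequality on the ball of radius $\kappa$ gives $\kappa\|\xi_G\|\le2\kappa^2+4\kappa^4$. Next, average \eqref{onesided} over $\pm x$, where $x$ is an eigenvector of $L_G$ for the eigenvalue $\|L_G\|$ and $\|x\|^2=\kappa$. This gives $\kappa\|L_G\|\le\kappa+O(\kappa^2)$. The case $\kappa=0$ follows by taking a limit.
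\end{proof}

Estimating one step at a time would now give a radius of order $(1-\rho)R$. The last lemma gains the square root. Minimality controls part of the cubic term $\psi_3$, and the remaining part cancels over two steps.

\begin{lemma}\label{lem:two}
Let $H_r$ be a local minimizer with $R=1$. If $\|x\|$ is below an absolute constant, then $\Phi(G(x))=G(y)$ and $\Phi(G(y))=G(w)$ are defined, and
\[
\|y\|\le\|x\|+O(\|x\|^2),\qquad \|w\|^2\le\Big(1-\frac{1-\rho}2+O(\|x\|^2)\Big)\|x\|^2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bounds} applies at $H_r$ with $\kappa=0$. By Cauchy's estimates, each derivative of $\psi$ and of $N$ has an absolute bound on $\|x\|\le1/4$, and both $\psi'(x)$ and $N'(x)$ are $O(\|x\|)$. We have $\|v+N'(x)v\|\ge\|v\|$ and
\[
\ip{v+N'(x)v}{H-G(x)}=\psi'(x)v-\ip vx-\ip{N'(x)v}{N(x)} ,
\]
so $\|\xi_{G(x)}\|=O(\|x\|)$. Also $\delta(G(x))\ge1/2$ for small $x$. By Lemma~\ref{lem:chart}, $\Phi(G(x))=G(y)$ is defined and $\|y\|=O(\|x\|)$. Now \eqref{implicit} gives
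\[
\ip vy=\ip v{Lx}+\psi_3'(x)v+O(\|v\|\|x\|^3).
\]
In particular $y=Lx+O(\|x\|^2)$, which proves the first claim.

Let $\tau$ be the real part of the symmetric complex trilinear form associated with $\psi_3$, and put
\[
\Delta(x)=\|x\|^2-\|Lx\|^2\ge(1-\rho)\|x\|^2 .
\]
Then $\|y\|^2=\|x\|^2-\Delta(x)+6\tau(x,x,Lx)+O(\|x\|^4)$. Apply this also to the second step and use $\Delta(y)\ge0$. With $\Delta=\Delta(x)$,
\[
\|w\|^2\le\|x\|^2-\Delta+6\tau(x,x,Lx)+6\tau(Lx,Lx,L^2x)+O(\|x\|^4).
\]
Since $0\le I-L^2\le I$, we have $\|x-L^2x\|^2\le\Delta$. So we may replace $L^2x$ by $x$ at a cost of $O(\|x\|^2\sqrt\Delta)$.

Put $a=(x+Lx)/2$ and $b=(x-Lx)/(2i)$. Then $x=a+ib$, $Lx=a-ib$, and $\|a\|,\|b\|\le\|x\|$. As $\tau(ib,ib,a)=-\tau(b,b,a)$,
\begin{equation}\label{cancel}
\tau(x,x,Lx)+\tau(Lx,Lx,x)=2\tau(a+ib,a-ib,a)=2\tau(a,a,a)+2\tau(a,b,b).
\end{equation}

To bound the right side, consider $q(v)=\re\ip v{(I-L)v}$, which satisfies $0\le q(v)\le2\|v\|^2$. For a unit vector $v$ and real $|t|\le1/4$, minimality and \eqref{expand} give
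\[
0\le t^2q(v)-2t^3\tau(v,v,v)+O(t^4).
\]
Take $t=\pm\sqrt{q(v)}/8$, or let $t\to0^\pm$ if $q(v)=0$. By homogeneity we obtain
\begin{equation}\label{cubic}
|\tau(v,v,v)|=O\big(\|v\|^2\sqrt{q(v)}\big)\qquad\text{for all }v .
\end{equation}
By antilinearity, $q(b)=\re\ip{ib}{(I+L)(ib)}$. Hence
\[
q(a)+q(b)=\tfrac14\re\ip x{\big[(I+L)^2(I-L)+(I-L)^2(I+L)\big]x}=\tfrac12\Delta .
\]
Thus $q(a)$ and $q(a\pm b)$ are at most $\Delta$. Now $6\tau(a,b,b)$ is the sum of the values of the cubic form at $a+b$ and $a-b$, minus twice its value at $a$. So \eqref{cubic} shows that \eqref{cancel} is $O(\|x\|^2\sqrt\Delta)$. Altogether,
\[
\|w\|^2\le\|x\|^2-\Delta+O(\|x\|^2\sqrt\Delta)+O(\|x\|^4)\le\|x\|^2-\tfrac12\Delta+O(\|x\|^4).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Multiplying $H$ and all models by the same positive number commutes with $\Phi_\theta$, so we may assume $R=1$.

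(a) By Lemma~\ref{lem:chart}, $G_0=G(x_0)$ with $\|x_0\|\le\|G_0-H_r\|\le c\sqrt{1-\rho}$. For small $c$, Lemma~\ref{lem:two} and induction give $G_k=G(x_k)$ with
\[
\|x_{2j}\|^2\le\Big(1-\frac{1-\rho}4\Big)^j\|x_0\|^2,\qquad \|x_{2j+1}\|\le(1+O(c))\|x_{2j}\| .
\]
Therefore $\|G_k-H_r\|\le(1+O(c))\,e^{-(1-\rho)(k-1)/16}\|x_0\|$, which is the claim when $c$ is small.

(b) In the chart, $f=\Phi\circ\Phi$ is holomorphic and $f'(0)=L^2$. Lyapunov stability for $f$ and for $\Phi$ are equivalent. Let $\ell\ge1$ be the real dimension of $\E_+=\ker(I-L)$, which is the nullity of the Hessian. The space $\E=\ker(I-L^2)=\E_+\oplus i\E_+$ has complex dimension $\ell$. Let $\Pi$ be the orthogonal projector onto $\E$. On $\E^\perp$ the norm of $L^2$ is less than one.

Suppose that $H_r$ is Lyapunov stable. We use Cartan's averaging argument. The maps $\frac1j\sum_{k<j}\Pi\circ f^k$ are uniformly bounded near $0$, so a subsequence converges to a holomorphic map $h$ with $h\circ f=h$ and $h'(0)=\Pi$. In the local coordinates $(u,w)=(h(x),(I-\Pi)x)$ we have $f(u,w)=(u,g(u,w))$, and $g(u,\cdot)$ is a contraction of a small ball. Hence the nearby fixed points of $f$ form a complex manifold $\Sigma=\{w=w(u)\}$ of dimension $\ell$. Every nearby orbit of $f$ converges to the point of $\Sigma$ with the same $u$. In particular, $H_r$ is not attractive.

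On $\Sigma$, the map $\Phi$ is an involution $u\mapsto\beta(u)$ with derivative $L|_\E$ at $0$. The change of variable $u\mapsto u+L\beta(u)$ conjugates it to $L|_\E$. So the nearby fixed points of $\Phi$ form a real manifold of dimension $\ell$ inside $\Sigma$, whose real dimension is $2\ell$. The starts whose coordinate $u$ belongs to this manifold form a null set. All other orbits tend to a cycle of period exactly two.

Conversely, suppose that the nearby stationary points form a manifold $\Sigma_+$ of dimension $\ell$. Its tangent space at $0$ is then $\E_+$. The equation $(I-\Pi)(f(x)-x)=0$ defines a complex manifold $\Sigma\supset\Sigma_+$ with tangent space $\E$ at $0$. The holomorphic map $f-\mathrm{id}$ vanishes on $\Sigma_+$, which is totally real and of maximal dimension in $\Sigma$. It therefore vanishes on $\Sigma$. Choose coordinates $(u,w)\in\E\oplus\E^\perp$, tangent to the identity, in which $\Sigma=\{w=0\}$. Near $0$, the map $f$ contracts $\|w\|$ by a fixed factor less than one and changes $u$ by at most a constant times $\|w\|$. Summing a geometric series gives Lyapunov stability.
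\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:damped}]
When $\theta\|\xi_G\|<\delta(G)/2$, Lemma~\ref{lem:chart}(c) and \eqref{expand} give $\|\Phi_\theta(G)-G\|\le2\|\xi_G\|$ and
\begin{equation}\label{drop}
\J(\Phi_\theta(G))=\J(G)-\theta(2-\theta)\|\xi_G\|^2+\|N_G(\theta\xi_G)\|^2-2\re\psi(\theta\xi_G).
\end{equation}
In both parts we shall deduce, for some $\alpha>0$, that
\begin{equation}\label{descent}
\J(\Phi_\theta(G))\le\J(G)-\alpha\|\xi_G\|^2 .
\end{equation}

We then argue as in \cite{AMA}. Since $\J$ is real analytic, \L ojasiewicz's inequality provides $\nu\in(0,1)$ and $M>0$ such that $|\J(G)-\J(H_r)|^{1-\nu}\le M\|\xi_G\|$ near a given stationary point $H_r$. Put $\epsilon_k=\J(G_k)-\J(H_r)$. As long as $G_k$ is near $H_r$ and $\epsilon_{k+1}\ge0$, \eqref{descent} and concavity of $t^\nu$ give
\begin{equation}\label{length}
\epsilon_k^\nu-\epsilon_{k+1}^\nu\ge\frac{\nu\alpha}M\|\xi_{G_k}\|\ge\frac{\nu\alpha}{2M}\|G_{k+1}-G_k\| .
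\end{equation}

(a) If $\rho>1$, then $H_r$ is not a local minimizer. It is not Lyapunov stable either, because the derivative of $\Phi_\theta$ has the eigenvalue $1-\theta+\theta\rho>1$.

Let $\rho\le1$. As $G\to H_r$, the last two terms of \eqref{drop} sum to at most $(1+o(1))\theta^2\|\xi_G\|^2$. So \eqref{descent} holds near $H_r$ with $\alpha=\theta(1-\theta)$. If $H_r$ is a local minimizer, \eqref{length} bounds the length of a nearby orbit by a constant times $\epsilon_0^\nu$. The orbit thus stays close and converges to a stationary point. By \L ojasiewicz's inequality the limit has the same error as $H_r$, so it is a local minimizer. If $H_r$ is not a local minimizer, there are starts arbitrarily close to it with $\epsilon_0<0$. Along such an orbit $\|\xi_{G_k}\|\ge|\epsilon_0|^{1-\nu}/M$ for as long as it stays near $H_r$, and \eqref{descent} forces it to leave.

(b) If $\kappa=0$, then $G_0$ is a global minimizer and is fixed. Let $\kappa>0$ and scale so that $d_{r-1}-e_0=1$. The set $\Omega=\{G\in\M:\|H-G\|\le e_0\}$ is compact by Lemma~\ref{lem:chart}(a). Each $G\in\Omega$ has $\delta(G)\ge1$ and $\J(G)-d_r^2\le\kappa^2$, so Lemma~\ref{lem:bounds} applies to it.

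Put $x=\theta\xi_G$. For $K\ge1$, \eqref{theta} gives $\|x\|=O(\min\{\kappa,1/K\})$, which is at most $1/4$ if $K$ is large. Since $(1+\kappa^2)\min\{\kappa,1\}\le\kappa+\kappa^2$,
\[
\|N_G(x)\|^2-2\re\psi(x)\le\big(\|L_G\|+O((1+\kappa^2)\|x\|)\big)\|x\|^2\le\big(1+K_1(\kappa+\kappa^2)\big)\|x\|^2 ,
\]
where $K_1$ is absolute and independent of $K$. By \eqref{drop}, inequality \eqref{descent} holds on $\Omega$ with
\[
\alpha=\theta\big(2-\theta\,(2+K_1(\kappa+\kappa^2))\big),
\]
and this is positive when $K\ge K_1$. So the orbit remains in $\Omega$ and $\xi_{G_k}\to0$. Let $H_r$ be an accumulation point. It is stationary, and $\epsilon_k\downarrow0$. Applying \eqref{length} from a late iterate close to $H_r$ shows that the whole sequence converges.
\end{proof}

\section{Real Systems}\label{sec:real}

If $H$ and $G_0$ are real, so are all iterates. Both theorems therefore give convergence results for the usual real algorithm, although $\rho$, $R$ and $d_j$ refer to complex models. The next result relates them to the real problem. Let $d_j^\R$ be the distance from $H$ to the stable real models of order at most $j$.

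\begin{prop}\label{prop:real}
Let $H$ be real.
\begin{enumerate}[(a)]
\item If a real fixed point has $\rho>1$, then it is not Lyapunov stable for the real iteration with $\theta=1$.
\item For real $G_0$, Theorem~\ref{thm:damped}(b) holds with $d_{r-1}^\R$ in place of $d_{r-1}$ and $\sqrt2K$ in place of $K$.
\item Let $H$ be \SSS, and let $H_r$ be a local minimizer among real models. If it is nondegenerate among real models, then $\rho<1$ and Theorem~\ref{thm:main}(a) applies. In every case, real orbits of $\Phi$ that start near $H_r$ stay near it and converge to real local minimizers.
\end{enumerate}
\end{prop}

\begin{proof}
(a) At a real model, $\T_G=\T^\R\oplus i\T^\R$, where $\T^\R$ is the tangent space to the real models, and $L$ preserves $\T^\R$. By antilinearity, $\|L|_{\T^\R}\|=\rho$. So the Jacobian of the real iteration has $\rho$ or $-\rho$ as an eigenvalue.

(b) Let $G$ be real, and let $G'$ be a complex model of order less than $r$. Repeat the first part of the proof of Lemma~\ref{lem:curv}. Here $\gamma=1$, because $\dim\Y'<r$. The restriction of $f\mapsto P_+(\Theta'^*f)$ to the real elements of $\Y$ therefore has norm at least $1/\sqrt2$. Normalize this restriction, regard its coefficients as lying in $\R^{2p}$, and carry out the construction over $\R$. The result is a real model of order less than $r$ within $\sqrt2\|G-G'\|$ of $G$.

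Hence $\delta(G)\ge(d_{r-1}^\R-e_0)/\sqrt2$ on the set of real models of order $r$ with error at most $e_0$. This set is compact by the proof of Lemma~\ref{lem:chart}(a), and we use it as $\Omega$.

(c) By \cite[Section~2 and Lemma~3.2]{FBG}, $H_r=\sum_j\phi_j/(s+\sigma_j)$ with $\phi_j,\sigma_j>0$, and $E=H-H_r\ge0$ on $[0,\infty)$. Since $E(\sigma_j)=0$, it follows that $E''(\sigma_j)\ge0$. Every $x\in\T^\R$ is the velocity at $t=0$ of a real curve $G_t=\sum_j(\phi_j+t\alpha_j)/(s+\sigma_j+t\beta_j)$, and
\[
\ip x{Lx}=\ip{\ddot G_0}{E}=\sum_j\phi_j\beta_j^2E''(\sigma_j)\ge0 .
\]
So $\rho$ is the largest eigenvalue of $L|_{\T^\R}$, and the first claim follows. Moreover, for real $G\to H_r$ the last two terms of \eqref{drop} sum to at most $o(\|\xi_G\|^2)$. Thus \eqref{descent} holds with $\theta=1$ and $\alpha=1/2$, and \eqref{length} gives the second claim.
\end{proof}

Degenerate minimizers are exceptional. For almost every system in the following families, Theorem~\ref{thm:main}(a) applies to all local minimizers, and in particular to the global ones.

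\begin{prop}\label{prop:generic}
Fix a stable scalar polynomial $D$ of degree $k\ge4r$. Let $H=Z/D$, where $Z$ is a $p\times m$ matrix polynomial of degree less than $k$. For almost every complex $Z$, all stationary points in $\M$ are nondegenerate. If $p=m=1$ and $D$ is real, the same holds for almost every real $Z$.
\end{prop}

\begin{proof}
Let $q=\det(sI-A_r)$, and let $\tilde q$ be the monic polynomial with the mirrored zeros. Tangent vectors at $G$ have denominator $q^2$. So $P_GH$ depends only on the Hermite data of $H$ at the zeros of $\tilde q^{\,2}$, and these data can be prescribed freely through $Z$. Thus $Z\mapsto P_GH$ maps onto $\T_G$, and the parametric transversality theorem gives the first claim.

In the real SISO case, bars denote conjugation of coefficients. The same argument applies on the open set where $q$ and $\bar q$ are coprime, because $k\ge4r$. The remaining pairs $(G,Z)$ with $G$ stationary and degenerate form a semialgebraic set. It suffices to show that its dimension is less than $k$.

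Suppose first that $G$ is real, so that it has $2r$ parameters. Stationarity imposes $2r$ conditions on $Z$. Second derivatives of curves in $\M$ have denominator $q^3$, so $L$ is a linear function of $r$ further free data, those of $H-G$ at the zeros of $\tilde q^{\,3}$. The determinant of $I-L$ is a polynomial in these data that equals $1$ at zero. The degenerate pairs thus have dimension at most $k-1$.

Suppose next that $G=g/q$ is not real and that $q=q_0q_1$, where $q_0=\gcd(q,\bar q)$ has degree $r_0\ge1$. Put $r_1=r-r_0$. A real $H$ for which $G$ is stationary interpolates both $G$ and $\bar G$, which imposes $2r_0+4r_1$ conditions on $Z$. These are compatible only if $\tilde q_0^{\,2}$ divides $\im(g\bar q_1)$, a nonzero real polynomial of degree less than $r_0+2r_1$. That polynomial thus lies in a space of dimension $2r_1-r_0$, and the kernel of $g\mapsto\im(g\bar q_1)$ has real dimension $r_0$. So $g$ has at most $2r_1$ real parameters, while $q$ has $r_0+2r_1$. The pairs have dimension at most $k-r_0$.
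\end{proof}

We have not proved the corresponding statement for real systems with several inputs or outputs. Theorem~\ref{thm:damped} does not require it.

\section{Sharpness}\label{sec:sharp}

The following examples are real SISO systems, written in the disk variable. A model of order one is $G=\gamma/(1-\bar az)$ with $|a|<1$. By Lemma~\ref{lem:proj}, $\Phi_\theta(G)$ matches the value and the derivative of $(1-\theta)G+\theta H$ at $z=a$. The least value of $\J$ for a given $a$ is $\|H\|^2-(1-|a|^2)|H(a)|^2$.

\begin{ex}[The radius and the step size]
Let $r=1$ and $H=1-\mu z^2/2$ with $\mu>0$. The model $H_r=1$ is stationary. The curve $1/(1-tz)$ has velocity $z$ and acceleration $2z^2$, which gives $\rho=\mu$. With $t=|a|^2$,
\[
(1-|a|^2)|H(a)|^2\le(1-t)(1+\mu t/2)^2\le e^{(\mu-1)t-t^2/2}.
\]
So for $\mu\le1$, $H_r$ is the global minimizer and $R=1$. For $\mu>1$ we have $\J(H_r)-d_1^2\le e^{(\mu-1)^2/2}-1$.

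For real $a\ne0$, the map $\Phi_\theta$ exchanges the two models $\gamma/(1\pm az)$ if
\[
\theta\Big(1-\frac{\mu a^2}2\Big)=\gamma\Big(\frac1{1+a^2}-\frac{1-\theta}{1-a^2}\Big),\qquad
\theta\mu=\gamma\Big(\frac1{(1+a^2)^2}+\frac{1-\theta}{(1-a^2)^2}\Big).
\]
For small $a$, this linear system has a solution $(\gamma,\mu)=(1,\,2/\theta-1)+O(a^2)$.

When $\theta=1$ the solution has $\mu=2/(2+3a^2)<1$. The cycle then lies at distance $(1+o(1))\sqrt{2(1-\rho)/3}$ from the global minimizer as $a\to0$. Hence the factor $\sqrt{1-\rho}$ in Theorem~\ref{thm:main}(a) cannot be replaced by one of larger order.

Now take $\theta<1$ close to $1$ and $a$ sufficiently small. The models in the cycle have $e_0^2-d_1^2=O((1-\theta)^2)$, while $d_0-e_0$ is bounded below. So they are nonconvergent starts with $\kappa=O(1-\theta)$. The requirement in \eqref{theta} that $1-\theta$ be at least of order $\kappa$ is therefore necessary as $\kappa\to0$. We do not claim that \eqref{theta} is sharp for large $\kappa$.
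\end{ex}

\begin{ex}[Degeneracy in every order]
Let $H=z^{n-1}$, which has order $n$. The unitary maps $G(z)\mapsto\omega^{1-n}G(\omega z)$, $|\omega|=1$, preserve $\M$ and fix $H$. Only multiples of $H$ are fixed by all of them. So for every $r<n$, each stationary point lies on a circle of stationary points, and \IRKA\ has no attractive fixed point in $\M$. Theorem~\ref{thm:damped} still applies.
\end{ex}

\begin{ex}[Failure of global convergence]
For $r=1$ and $\theta=1$, the iteration is $a\mapsto\overline{F(a)}$ with
\[
F=\frac{H'}{H+zH'},\qquad F'=\frac{HH''-2H'^2}{(H+zH')^2}.
\]
Take $H=227-136z^2+112z^4$. At $z=1/2$ we have $(H,H',H'')=(200,-80,64)$, and $F$ is odd. Hence $F(\pm1/2)=\mp1/2$ and $F'(\pm1/2)=0$. The models $250/(1\pm z/2)$ thus form an attracting cycle, and it persists under small perturbations of $H$. Their error is less than $d_0$, because $\frac43\cdot250^2<2\cdot250\cdot200$. So for an open set of systems, the original method fails on an open set of starts with $e_0<d_{r-1}$. Some restriction on the step size in Theorem~\ref{thm:damped}(b) is unavoidable, even for almost every system and almost every start.
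\end{ex}

\end{document}
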